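# A short proof of the Levit–Valesin extinction theorem for the contact process with stirring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levit and Valesin bounded from below the critical birth rate of the contact process with rapid stirring on $\mathbb Z^d$, $d\ge2$. We prove their theorem by writing down the first-jump equations for the survival probability from one particle and from two particles. The argument gives an explicit bound at every stirring rate. In a separate final section we double their constant in dimension two, which shows that it is not sharp.

## 1. Introduction

The contact process with birth rate $\lambda>0$ and stirring rate $N>0$ is the Markov chain $(\xi_t)$ on finite subsets of $\mathbb Z^d$ with the following transitions:

- each particle dies at rate $1$;
- each particle gives birth onto each vacant neighbouring site at rate $\lambda/(2d)$;
- the contents of any two neighbouring sites $x\sim y$ are exchanged at rate $N$.

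The process *survives* if, started from $\{0\}$, it has positive probability of never being empty. Otherwise it *dies out*. Let $\lambda_c(N)$ be the infimum of the $\lambda$ for which it survives.

Let $(A_s,B_s)$ be two particles under exclusion dynamics with rate $1$ per edge, with $A_0\sim B_0$. Put
$$
g(t)=\int_0^t\mathbb P(A_s\sim B_s)\,ds,\qquad R(a)=\int_0^\infty e^{-as}\,\mathbb P(A_s\sim B_s)\,ds .
$$
Thus $g(t)$ is the expected time in $[0,t]$ during which the two particles are neighbours. For $d\ge3$, let $G$ be the expected number of visits to $0$ by discrete-time simple random walk started at $0$, counting time $0$.

### Previous results

Durrett and Neuhauser [2] proved that $\lambda_c(N)\to1$. Konno [7] showed that $\lambda_c(N)-1$ has order $N^{-1/3}$ for $d=1$, $(\log N)/N$ for $d=2$, and $1/N$ for $d\ge3$.

For $d\ge3$, Katori [6] proved $\liminf N(\lambda_c(N)-1)\ge 1/(2d(2d-1))$. Berezin and Mytnik [1] raised this constant to $(G-1)/(2d)$, and Mytnik and Shlomov [9] extended their bound to more general birth kernels. The following theorem covers $d=2$ as well.

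**Theorem 1 (Levit and Valesin [8]).** *Let $d\ge2$ and suppose that*
$$
\limsup_{N\to\infty}\frac{\lambda_N-1}{g(N)/(dN)}<1 .
$$
*Then, for all large $N$, the process with birth rate $\lambda_N$ and stirring rate $N$ dies out.*

Levit and Valesin deduce that
$$
\liminf_{N\to\infty}N(\lambda_c(N)-1)\ge\frac{G-1}{2d}\quad(d\ge3),\qquad
\liminf_{N\to\infty}\frac{N(\lambda_c(N)-1)}{\log N}\ge\frac1{4\pi}\quad(d=2), \tag{1}
$$
and they expect $1/(4\pi)$ to be sharp. I know of no better lower bounds in the literature, and of no other proof for $d=2$.

The proofs in [1, 8, 9] follow the genealogy of the particles and estimate collisions between close relatives in a short time window depending on $N$. For $d=2$, the proof in [8] also needs a local central limit theorem and a comparison theorem for two-type renewal processes, proved there for this purpose.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses no genealogy, collision events, time windows or renewal theory. It rests on the following inequality, which has no error term.

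**Theorem 2.** *Let $d\ge1$ and $\lambda,N>0$. If the process survives, then*
$$
1-\frac1\lambda\ \ge\ \frac{R(2/N)}{dN}.
$$

The idea of combining first-jump equations with submodularity of the survival probability goes back to Harris [4]. Without stirring it gives the classical bound $\lambda_c\ge 2d/(2d-1)$. Our observation is that applying it to all pairs of sites, adjacent or not, gives a closed linear inequality for two exclusion particles, and this inequality is strong enough for Theorem 1.

Section 3, which is not needed for Theorem 1, improves (1) in dimension two.

**Theorem 3.** *For $d=2$,*
$$
\liminf_{N\to\infty}\frac{N(\lambda_c(N)-1)}{\log N}\ \ge\ \frac1{2\pi}.
$$

We do not prove a matching upper bound.

## 2. Proof of Theorems 1 and 2

### 2.1. Two standard facts

**Additivity.** Construct the processes $\xi^F_t$, for all finite initial sets $F$, from the same Poisson clocks for deaths, births and exchanges. This is Harris's graphical construction [5]. Each of the three operations preserves unions of sets, so
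$$
\xi_t^F=\bigcup_{x\in F}\xi_t^{\{x\}}. \tag{2}
$$
The total jump rate is at most a constant times the number of particles, so there is no explosion.

**The resolvent formula.** Let $S$ be the generator of the rate-one exclusion process $(\eta_t)$ on $k$-element subsets of $\mathbb Z^d$:
$$
S\varphi(F)=\sum_{x\in F,\ y\notin F,\ y\sim x}\big[\varphi((F\setminus\{x\})\cup\{y\})-\varphi(F)\big].
$$
Its jump rates are bounded. For bounded $\varphi$ and $a>0$, integrating the derivative of $e^{-at}\mathbb E_F\varphi(\eta_t)$ gives
$$
\varphi(F)=\mathbb E_F\int_0^\infty e^{-at}\,\big((a-S)\varphi\big)(\eta_t)\,dt. \tag{3}
$$

Fix a neighbour $e_1$ of $0$, and let $J(F)$ be the number of edges with both endpoints in $F$. For $k=2$, the process $\eta_t$ is $\{A_t,B_t\}$, and $J$ is the indicator that the two particles are neighbours. So (3) shows that, for bounded $\varphi$,
$$
(a-S)\varphi\ge cJ\ \text{ on two-element sets}\quad\Longrightarrow\quad \varphi(\{0,e_1\})\ge cR(a), \tag{4}
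$$
and that equality on the left gives equality on the right.

### 2.2. Proof of Theorem 2

Let $\Omega_x$ be the event that $\xi^{\{x\}}_t\neq\emptyset$ for all $t$, and assume $\mathbb P(\Omega_0)>0$. Define
$$
u(F)=\frac{\mathbb P\big(\bigcup_{x\in F}\Omega_x\big)}{\mathbb P(\Omega_0)} .
$$
By (2), this is the survival probability from $F$, normalised to equal $1$ on singletons. It is bounded and invariant under lattice symmetries. Conditioning on the first jump shows that $u$ is harmonic: the changes in $u$ over all jumps out of $F$, weighted by their rates, sum to zero.

**One particle.** At $F=\{0\}$, exchanges do not change $u$. Harmonicity reads $-1+\lambda\,(u(\{0,e_1\})-1)=0$, so
$$
u(\{0,e_1\})=1+\frac1\lambda .
$$
It follows that *no birth, in any configuration, increases $u$ by more than $1/\lambda$.* Indeed, if $x\in F$ and $y\sim x$, then
$$
u(F\cup\{y\})-u(F)\le\frac{\mathbb P(\Omega_y\setminus\Omega_x)}{\mathbb P(\Omega_0)}=u(\{x,y\})-u(\{x\})=\frac1\lambda .
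$$

**Two particles.** Let $|F|=2$. Exchanges contribute $NSu(F)$, and deaths contribute $2(1-u(F))$. Births occur at total rate $\frac{\lambda}{2d}(4d-2J(F))$, so they contribute at most $2-J(F)/d$. Hence, on two-element sets,
$$
0\le NSu+2(1-u)+2-\frac Jd .
$$
In terms of $h=2-u$, this is
$$
\Big(\frac2N-S\Big)h\ \ge\ \frac{J}{dN}.
$$
By (4),
$$
1-\frac1\lambda=h(\{0,e_1\})\ge\frac{R(2/N)}{dN}. \qquad\blacksquare
$$

### 2.3. Computing $R$

**Lemma 4.** *As $a\downarrow0$, we have $R(a)\to (G-1)/2$ if $d\ge3$, and $R(a)\sim\frac1{2\pi}\log\frac1a$ if $d=2$.*

*Proof.* Let $(W_n)$ be simple random walk started at $0$. Put $z=4d/(4d+a)$ and $G_z(x)=\sum_{n\ge0}z^n\,\mathbb P(W_n=x)$. Then
$$
G_z(x)=\mathbf 1_{\{x=0\}}+\frac z{2d}\sum_{y\sim x}G_z(y).
$$
At $x=0$ this says $zG_z(e_1)=G_z(0)-1$. At $x\ne0$ it says
$$
aG_z(x)=2\sum_{y\sim x}\big[G_z(y)-G_z(x)\big].
$$
Since $G_z$ is even and bounded, $\varphi(\{x,y\})=G_z(x-y)$ defines a bounded function on two-element sets. Either particle can move, so
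$$
S\varphi(\{0,x\})=2\sum_{y\sim x,\ y\ne0}\big[G_z(y)-G_z(x)\big].
$$
The last two sums differ only by the term $y=0$. Thus $(a-S)\varphi=2\,[G_z(0)-G_z(e_1)]\,J$, and the equality case of (4) gives
$$
R(a)=\frac{G_z(e_1)}{2\,[G_z(0)-G_z(e_1)]}=\frac{G_z(0)-1}{2\,[1-(1-z)G_z(0)]}. \tag{5}
$$

Let $a\downarrow0$, so that $z\uparrow1$. If $d\ge3$, then $G_z(0)\to G<\infty$. If $d=2$, then $\mathbb P(W_{2n}=0)=\big(4^{-n}\binom{2n}{n}\big)^2\sim 1/(\pi n)$, so
$$
G_z(0)\sim\frac1\pi\sum_{n\ge1}\frac{z^{2n}}n=\frac1\pi\log\frac1{1-z^2}\sim\frac1\pi\log\frac1a .
$$
In both cases $(1-z)G_z(0)\to0$, and the lemma follows from (5). $\blacksquare$

### 2.4. Proof of Theorem 1

Choose $\theta\in(0,1)$ such that $\lambda_N-1\le\theta g(N)/(dN)$ for large $N$, and choose $\varepsilon>0$ with $\theta e^{\varepsilon}<1$. The definitions of $g$ and $R$ give $g(N)\le e^\varepsilon R(\varepsilon/N)$, and Lemma 4 gives $R(\varepsilon/N)/R(2/N)\to1$. Therefore, for large $N$,
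$$
1-\frac1{\lambda_N}\ \le\ \lambda_N-1\ \le\ \theta e^{\varepsilon}\,\frac{R(\varepsilon/N)}{dN}\ <\ \frac{R(2/N)}{dN}.
$$
By Theorem 2, the process dies out. $\blacksquare$

Both bounds in (1) also follow at once from Theorem 2 and Lemma 4.

## 3. Doubling the constant in dimension two

The factor $R(2/N)$ in Theorem 2 follows a parent and its child for a time of order one. For $d=2$, much more distant relatives also matter, as they do for the long-range contact process studied by Durrett and Perkins [3]. We capture them by using the correlation equations for up to three points, over a time of order $N/(\log N)^2$. The one-point equation is also the starting point of [1, 7].

**Proof of Theorem 3.** Let $d=2$. Consider a sequence $N\to\infty$ and birth rates $\lambda=1+\delta$, depending on $N$, for which the process survives and $\delta\le(\log N)/N$. It suffices to show that, along any such sequence,
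$$
\delta\ge(1-o(1))\frac{\log N}{2\pi N}. \tag{6}
$$
By Theorem 2, $\delta>0$. Put
$$
b=\frac\lambda4,\qquad K=N+b,\qquad a=\frac{(\log N)^2}{N},
$$
and take $N$ large enough that $6\delta\le a$.

Start the process from $\{0\}$, and let $\tau$ be an independent exponential time of rate $a$. For finite nonempty $F$ define
$$
f(F)=\sum_{v\in\mathbb Z^2}\mathbb P(F+v\subseteq\xi_\tau),
$$
and set
$$
M_k=\sup_{|F|=k}f(F),\qquad m=M_1=\mathbb E|\xi_\tau|,\qquad p=f(\{0,e_1\}).
$$
Each particle dies at rate $1$ and gives birth at rate at most $\lambda$, so $\mathbb E|\xi_t|\le e^{\delta t}$. Hence $0\le f\le m\le a/(a-\delta)<\infty$.

By (2) and the Markov property, $\mathbb P(\xi_{nt}\ne\emptyset)\le\mathbb E|\xi_{nt}|\le(\mathbb E|\xi_t|)^n$. Survival therefore forces $\mathbb E|\xi_t|\ge1$ for every $t$, so $m\ge1$.

**Step 1: the correlation equations.** Let $\mathcal L$ be the generator of $(\xi_t)$, and let $\chi_F(\xi)=\mathbf 1_{\{F\subseteq\xi\}}$. We omit braces around singletons, and sums run over ordered pairs $(x,y)$ with $x\sim y$. Exchanges, deaths and births give
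$$
\mathcal L\chi_F=N\sum_{x\in F,\,y\notin F}\big[\chi_{(F\setminus x)\cup y}-\chi_F\big]-|F|\,\chi_F+b\sum_{x\in F,\,y\in\mathbb Z^2}\big[\chi_{(F\setminus x)\cup y}-\chi_{F\cup y}\big].
$$
The last sum has $4|F|$ terms. Write each of them as
$$
\begin{cases}
\chi_F+\big[\chi_{(F\setminus x)\cup y}-\chi_F\big]-\chi_{F\cup y}&\text{if }y\notin F,\\[2pt]
\chi_F+\big[\chi_{F\setminus x}-2\chi_F\big]&\text{if }y\in F.
\end{cases}
$$
Both $\chi_F$ and $\mathcal L\chi_F$ are bounded, so Dynkin's formula gives
$$
a\,\big[\mathbb E\chi_F(\xi_\tau)-\chi_F(\{0\})\big]=\mathbb E\,\mathcal L\chi_F(\xi_\tau).
$$
Sum this over all translates of $F$. The sums converge absolutely because $f\le m<\infty$. We obtain
$$
(a-\delta|F|-KS)f(F)=a\mathbf 1_{\{|F|=1\}}+b\sum_{x,y\in F}\big[f(F\setminus x)-2f(F)\big]-b\sum_{x\in F,\,y\notin F}f(F\cup y). \tag{7}
$$
For $F=\{0\}$ this reads $(a-\delta)m=a-\lambda p$. Since $m\ge1$ and $\lambda\ge1$, it follows that
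$$
p\le\delta m. \tag{8}
$$

**Step 2: upper bounds for pairs and triples.** Let $k\in\{2,3\}$. Since $a-k\delta\ge a/2$ and $f\ge0$, equation (7) gives
$$
(a/2-KS)f\le 2b\,M_{k-1}\,J\qquad\text{on $k$-element sets.} \tag{9}
$$
Label the $k$ particles of $\eta_t$ and move them by exchanges across edges. Any two of them then form a two-particle exclusion process. The strong Markov property at the first time they are neighbours shows that, for every $c>0$,
$$
\mathbb E_F\int_0^\infty e^{-ct}J(\eta_t)\,dt\le\binom k2R(c).
$$
Define
$$
\gamma=\frac{2b}{K}\,R\Big(\frac aK\Big),\qquad \bar\gamma=\frac{2b}{K}\,R\Big(\frac a{2K}\Big)\ge\gamma .
$$
Dividing (9) by $K$ and applying (3) gives $M_k\le\binom k2\bar\gamma M_{k-1}$. Hence
$$
p\le M_2\le\bar\gamma\, m,\qquad M_3\le3\bar\gamma^2m. \tag{10}
$$

**Step 3: a lower bound for pairs.** For $|F|=2$, the last sum in (7) has at most $8$ terms. Since $\delta f\ge0$ and $8b=2\lambda$,
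$$
(a-KS)f\ \ge\ 2b\,(m-2p)\,J-2\lambda M_3\qquad\text{on two-element sets.}
$$
Dividing by $K$ and applying (3) at $\{0,e_1\}$ gives
$$
p\ \ge\ (m-2p)\,\gamma-\frac{2\lambda M_3}{a}.
$$
Together with (8) and (10), this yields
$$
\delta\ \ge\ \frac pm\ \ge\ \gamma-\Big(2+\frac{6\lambda}a\Big)\bar\gamma^{\,2}. \tag{11}
$$

As $N\to\infty$, we have $2b\to\frac12$, $K\sim N$ and $\log(K/a)\sim2\log N$. By Lemma 4,
$$
\gamma\sim\bar\gamma\sim\frac{\log N}{2\pi N}.
$$
Since $a=(\log N)^2/N$, the subtracted term in (11) is $O(1/N)$. This proves (6). $\blacksquare$
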